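# Scaling limit and surface fluctuation for Poisson cylinders with random speeds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give independent random speeds to the cylinders of the Poisson cylinder model in $\mathbb R^d$, $d\ge3$, and determine the fluctuations of the resulting first passage percolation. If the law of the speed has exponent $\alpha$ at its maximum, the fluctuation exponent is $\chi=\alpha/(d-1+\alpha)$ and the wandering exponent is $(1+\chi)/2$. The rescaled passage times and geodesics converge to those of a continuous directed metric built from Poisson lines. We also find the almost sure order of the surface fluctuation in the shape theorem, and prove that there are no bigeodesics.

## 1 Introduction

Thicken each line of an isometry invariant Poisson line process in $\mathbb R^d$, $d\ge3$, to a cylinder of radius one. The union $\mathcal C$ is the Poisson cylinder set [TW]. Hilário, Li and Panov [HLP] proved a shape theorem for its internal distance $\rho$, with surface fluctuation $O(R^a)$ for every $a>1/2$. They asked whether such fluctuations can be described more precisely, and proposed the first passage percolation in which each cylinder has its own random speed. For that model we find the exact order of the fluctuations and their scaling limit.

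Let $u>0$ be the intensity of the lines. Each cylinder receives an independent *delay* $\tau$ and can be travelled at speed $1/(1+\tau)$. We assume that $\tau$ is bounded and that, for some $\alpha,c_F>0$,
$$F(t):=\mathbb P(\tau\le t)\sim c_F\,t^\alpha\qquad\text{as }t\downarrow0. \tag{1.1}$$
For example, uniformly distributed speeds give $\alpha=1$. Let $T(p,q)$ be the least travel time from $p$ to $q$, defined precisely in Section 2, and put
$$k=d-1,\qquad \chi=\frac{\alpha}{k+\alpha},\qquad \xi=\frac{1+\chi}{2}. \tag{1.2}$$

**Theorem 1 (Surface fluctuation).** *There are constants $0<c<C<\infty$ such that almost surely, for all large $R$,*
$$c\,R^\chi(\log R)^{\frac1{k+\alpha}}\le\sup_{x\in\mathcal C,\ |x|\le R}\big(T(0,x)-|x|\big)\le C\,R^\chi(\log R)^{\frac1{k+\alpha}}.$$

To state the scaling limit, write points as $p=(t_p,x_p)\in\mathbb R\times\mathbb R^k$. On $\mathbb D=\{(p,q):t_p<t_q\}$ define
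$$H_R(p,q)=\frac{T(S_Rp,S_Rq)-R(t_q-t_p)}{R^\chi},\qquad\text{where } S_R(t,x)=(Rt,R^\xi x).$$
Let $\Pi$ be a Poisson process of triples $\ell=(a,v,\tau)\in\mathbb R^k\times\mathbb R^k\times(0,\infty)$ with intensity $\kappa\,\alpha\tau^{\alpha-1}da\,dv\,d\tau$, where $\kappa=uc_F$. We view $\ell$ as the line $\ell(t)=a+tv$ with delay $\tau$. Let $V(t,x)$ be the delay of the line through $(t,x)$, or $+\infty$ if there is none. The *action* of an absolutely continuous path $g:[t_p,t_q]\to\mathbb R^k$ is
$$\mathcal A(g)=\int_{t_p}^{t_q}\Big(\tfrac12|\dot g(t)|^2+V(t,g(t))\Big)dt .$$
Let $\mathcal L(p,q)$ be the infimum of the actions of paths from $p$ to $q$, and let $X=\mathcal L((0,0),(1,0))$.

**Theorem 2 (Scaling limit).** *Almost surely $\mathcal L$ is finite and continuous on $\mathbb D$. The cylinder models can be coupled with $\Pi$ so that the following hold as $R\to\infty$.*

1. *$H_R\to\mathcal L$ in probability, uniformly on compact subsets of $\mathbb D$.*
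2. *For fixed $(p,q)\in\mathbb D$, the action almost surely has a unique minimizer $g$ from $p$ to $q$. For any choice of geodesics $\Gamma_R$ from $S_Rp$ to $S_Rq$, the sets $S_R^{-1}\Gamma_R$ converge in probability to the graph of $g$, in Hausdorff distance.*
3. *$R^{-\chi}(T(0,Re_1)-R)\to X$ in every $L^m$, $m<\infty$. Moreover $X>0$, and $\log\mathbb P(X>x)\sim-c_*x^{k+\alpha}$ as $x\to\infty$, for some $c_*\in(0,\infty)$.*

In particular,
$$\mathbb E\,T(0,Re_1)-R\sim R^\chi\,\mathbb EX,\qquad \operatorname{Var}T(0,Re_1)\sim R^{2\chi}\operatorname{Var}X,$$
with positive constants. The largest distance from the geodesic to the axis, divided by $R^\xi$, converges to a positive random variable, because the axis is not a line of $\Pi$. So both exponents exist and satisfy the KPZ relation $\chi=2\xi-1$, and every value $\chi\in(0,1)$ occurs in every dimension $d\ge3$.

A *bigeodesic* is a doubly infinite path in $\mathcal C$ all of whose finite portions minimize the travel time. When all speeds are equal, the axis of every cylinder is one.

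**Theorem 3 (Bigeodesics).** *Under (1.1), almost surely there is no bigeodesic.*

**Remark 1.** Theorem 2 describes the surface of the ball $\{T(0,\cdot)\le R\}$ near $Re_1$. The point $(R-R^\chi h,R^\xi y)$ is in this ball exactly when $h\ge H_R((0,0),(1-R^{\chi-1}h,y))$. The rescaled surface therefore converges to the graph of $y\mapsto\mathcal L((0,0),(1,y))$.

**Remark 2.** Since $\rho\le T$ and $\alpha$ is arbitrary, Theorem 1 shows in passing that the bound $O(R^a)$ of [HLP] holds for every $a>0$.

The exponents come from a simple balance. A cylinder that helps to cover a distance $R$ with excess time $b$ should have delay at most $b/R$ and pass within $\sqrt{bR}$ of both endpoints. There are about $b^k(b/R)^\alpha$ such cylinders, which is of order one when $b=R^\chi$. Credit for this type of argument belongs to Lidmar, Nelson and Gorokhov [LNG], who used it to predict tail-dependent exponents for a flux line among splayed columnar defects.

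The closest rigorous results concern two other models. Marivain [M1, M2] studied weights that are constant along the axis-parallel lines of $\mathbb Z^d$, and obtained a shape theorem and wandering exponents. There the limit shape is the $\ell^1$ ball. Kendall [Ke] and Kahn [Ka] constructed and analysed a self-similar metric from Poisson lines with unbounded speeds, and $\mathcal L$ is a directed, parabolic relative of it. We take from them the binary construction of paths and the outline of the uniqueness proof. The main work here is to prove convergence of a model with a microscopic scale.

Scaling limits of directed metrics are known for planar solvable models [DOV] and for heavy-tailed last passage percolation [HM]. For isotropic models with short-range dependence, see [BSS, AB] for recent bounds on the fluctuations. We know of no earlier scaling limit for the fluctuations around the limit shape in an isotropic first passage percolation with $d\ge3$. Bigeodesics have been excluded in the plane for exponential last passage percolation [BHS, BBS] and, recently, for independent edge weights [O]. Our proof of Theorem 3 combines Newman's counting heuristic (see [ADH, Section 4.5]) with a modification argument in the spirit of [BK].

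The proof of Theorem 2 has four steps.

- We bound the excess time by repeatedly bridging a gap with one good cylinder, which leaves two smaller gaps (Proposition 1).
- We show that steep cylinders, which are dense after rescaling, cannot speed up a nearly straight path. This gives the lower bound (Proposition 2).
- A path of finite action typically changes lines infinitely often, and each change has a price in $\mathcal C$. We show that it can be replaced by finitely many segments whose gaps are cheap to fill (Proposition 3). This is the key to the upper bound.
- Two minimizers must use the same lines. If they differed, these lines would be aligned in a way that almost surely never occurs (Proposition 5).

We do not treat unbounded speeds or speeds that vary along a cylinder, and we do not identify a limiting constant in Theorem 1.

Section 2 sets up the two models. Section 3 states the intermediate results, and Section 4 contains all proofs.

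## 2 Model, notation and conventions

### 2.1 Notation

The closed ball of radius $r$ about the origin is $B_r$. We call $t_p$ the *height* of $p$, and $(x_q-x_p)/(t_q-t_p)$ the *slope* of the pair $(p,q)$. For $(p,q)\in\mathbb D$ put
$$Q(p,q)=\frac{|x_q-x_p|^2}{2(t_q-t_p)}.$$

The constants $c,C>0$ may change from line to line. They may depend on $d,u,F$ and on parameters that have been fixed, but not on $R$ or $\lambda$. We often use
$$\alpha(1-\chi)=k\chi,\qquad 2\xi-1=\chi .$$
Events defined by quantifying over paths are universally measurable, and all $\sigma$-algebras are completed. For Mecke's formula we refer to [LP, Chapter 4].

### 2.2 Poisson cylinders with speeds

The lines form a Poisson process of intensity $u\mu$. The invariant measure $\mu$ is normalized so that, in the coordinates $\{(t,a+tv):t\in\mathbb R\}$,
$$d\mu=(1+|v|^2)^{-(d+1)/2}\,da\,dv. \tag{2.1}$$
Write $\mathrm{Cyl}(\ell)=\ell+B_1$, and let $\tau_*$ be an upper bound for the delays. For $z\in\mathcal C$, let $\sigma(z)$ be the least value of $1+\tau_\ell$ over the cylinders containing $z$.

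For $p,q\in\mathcal C$, the time $T(p,q)$ is the infimum of $\int_\gamma\sigma$ over rectifiable paths $\gamma\subset\mathcal C$ from $p$ to $q$. The internal distance $\rho$ is the same infimum with $\sigma=1$, so $\rho\le T\le(1+\tau_*)\rho$. The infimum is attained when finite, since $\sigma$ is lower semicontinuous.

For general points, let $\tilde p$ be a nearest point of $\mathcal C$ and set
$$T(p,q)=|p-\tilde p|+T(\tilde p,\tilde q)+|\tilde q-q|.$$
A geodesic then includes two straight *end pieces*, on which we set $\sigma=1$. The triangle inequality holds, and the *excess* $D(p,q)=T(p,q)-|p-q|$ is nonnegative. Since $\sqrt{1+s^2}\le1+s^2/2$,
$$H_R(p,q)\le Q(p,q)+R^{-\chi}D(S_Rp,S_Rq). \tag{2.2}$$

Paths in the cylinder model are parametrized by length. For such a path $\gamma:[0,L]\to\mathbb R^d$ and a unit vector $e$, its *loss* in direction $e$ is
$$E=L-\langle\gamma(L)-\gamma(0),e\rangle=\tfrac12\int_0^L|\gamma'-e|^2. \tag{2.3}$$
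By Cauchy–Schwarz, $|\gamma(s)-\gamma(0)-se|\le\sqrt{2sE}$.

### 2.3 The limit model

The *rate* of $\ell=(a,v,\tau)\in\Pi$ is $\psi(\ell)=\tau+|v|^2/2$. Almost surely the lines of $\Pi$ are pairwise disjoint, as $k\ge2$, and only finitely many lines of bounded rate meet a bounded set.

Let $m_\ell(g)$ be the measure of $\{t:g(t)=\ell(t)\}$. We say that $g$ *uses* $\ell$ if $m_\ell(g)>0$. On this set $\dot g=v$ almost everywhere. Hence a path of finite action satisfies
$$\mathcal A(g)=\sum_{\ell\in\Pi}\psi(\ell)\,m_\ell(g),\qquad |g(t)-g(s)|^2\le2(t-s)\,\mathcal A(g|_{[s,t]}). \tag{2.4}$$

The law of $\Pi$ is preserved by translations and by shears $(t,x)\mapsto(t,x+tw)$, which leave $\mathcal L-Q$ unchanged. It is also preserved by $(t,x,\tau)\mapsto(\beta t,\beta^\xi x,\beta^{\chi-1}\tau)$, which multiplies actions by $\beta^\chi$. The map $(t,x,\tau)\mapsto(t,\beta x,\beta^2\tau)$ multiplies actions by $\beta^2$ and divides $\kappa$ by $\beta^{2(k+\alpha)}$. Writing $X_1$ for $X$ when $\kappa=1$, we obtain
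$$\mathcal L(p,q)\overset{\rm law}{=}Q(p,q)+(t_q-t_p)^\chi\,\kappa^{-1/(k+\alpha)}X_1 . \tag{2.5}$$

## 3 Proof strategy and intermediate results

### 3.1 A bound on the excess

At small scales a crude estimate suffices. It is the only place where we use [HLP].

**Lemma 1.** *Let $s$ be large and $R\ge s$. With probability at least $1-CR^{2d}e^{-cs^{1/4}}$, all $p,q\in B_R$ with $|p-q|\le s$ satisfy $|p-\tilde p|\le s$ and $T(p,q)\le Cs$.*

**Proposition 1.** *There is $\epsilon_1>0$ with the following property. Fix $N\ge1$, let $R$ be large, and let $1\le\lambda\le R^{\epsilon_1}$. With probability at least $1-C\exp(-c\lambda^{k+\alpha})$, all $p,q\in S_R[-N,N]^d$ with $r=t_q-t_p>0$ and slope of norm at most $1/2$ satisfy*
$$D(p,q)\le C\lambda\,r^\chi\log(4NR/r)+CR^{3\chi/4}.$$

**Corollary 1.** *Let $D_R^*=\sup_{p,q\in B_R}D(p,q)$, and let $R$ be large.*

(a) *For $1\le\lambda\le R^{\epsilon_1}$, we have $\mathbb P(D^*_R>C\lambda R^\chi)\le CR^C\exp(-c\lambda^{k+\alpha})$.*

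(b) *For every $m\ge1$, we have $\mathbb E(D_R^*)^m\le C_mR^m$, and $\mathbb E\,D(p,q)^m\le C_mR^{m\chi}$ if $|p-q|=R$.*

### 3.2 Steep cylinders and the lower bound

Given $R$, call a cylinder *fast* if its delay is at most $R^{\xi-1}$. Given a unit vector $e$ and $\theta>0$, call it *steep* if the angle $\vartheta$ between its axis and $e$ has $\sin\vartheta\ge\theta$.

**Lemma 2.** *Fix $N\ge1$. Let $R$ be large, $e$ a unit vector and $\theta\in[R^{\xi-1},1]$. With probability at least $1-CR^d\exp(-R^{\chi/4})$ the following holds. Every path in $B_{NR}$ of length at most $NR$, with loss $E$ in direction $e$, has length at most*
$$32E/\theta^2+CR^{1-\chi/4}$$
*inside steep fast cylinders.*

The coupling of Theorem 2 is as follows. Let $\Xi$ be a Poisson process of points $(a,v,y)\in\mathbb R^k\times\mathbb R^k\times(0,\infty)$ with intensity $u\,da\,dv\,dy$, and put
$$Y_R(v)=R^{k\chi}\big(1+R^{2\xi-2}|v|^2\big)^{-(d+1)/2}.$$
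Each point with $y<Y_R(v)$ produces the line $S_R\{(t,a+tv):t\in\mathbb R\}$ with delay $F^{-1}(y/Y_R(v))$. By (2.1), this is the cylinder model with speeds, and we use it to define $H_R$. The points $(a,v,(y/c_F)^{1/\alpha})$ form $\Pi$. By (1.1),
$$R^{1-\chi}F^{-1}\big(y/Y_R(v)\big)\longrightarrow(y/c_F)^{1/\alpha}. \tag{3.1}$$

**Proposition 2.** *Fix a sequence $R_n\ge n$. Almost surely the following holds along each of its subsequences. Suppose that $(p_R,q_R)\to(p,q)\in\mathbb D$ and $H_R(p_R,q_R)\to H<\infty$, and let $\Gamma_R$ be geodesics from $S_Rp_R$ to $S_Rq_R$. Then, along a further subsequence, $S_R^{-1}\Gamma_R$ converges to the graph of a path $g$ from $p$ to $q$ with $\mathcal A(g)\le H$. In particular, $\liminf H_R(p_R,q_R)\ge\mathcal L(p,q)$ whenever $(p_R,q_R)\to(p,q)$.*

### 3.3 Chains and the upper bound

A *chain* from $p$ to $q$ consists of lines $\ell_1,\dots,\ell_m\in\Pi$ and rational heights
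$$t_p<s_1<t_1<s_2<\dots<t_m<t_q .$$
It follows $\ell_i$ on $[s_i,t_i]$. This leaves $m+1$ *gaps* $(p_j,q_j)\in\mathbb D$, of heights $r_j=t_{q_j}-t_{p_j}$. For $M>0$, its *$M$-cost* is
$$\sum_i\psi(\ell_i)(t_i-s_i)+\sum_j\big(Q(p_j,q_j)+Mr_j^\chi\big).$$
The last term has the order of the price of filling a gap. The next proposition says that this price can be made negligible, however large $M$ is.

**Proposition 3.** *Almost surely, for all $(p,q)\in\mathbb D$ and $M>0$, the infimum of the $M$-costs of chains from $p$ to $q$ is at most $\mathcal L(p,q)$.*

Its proof rests on the scarcity of unusually good lines. Call $\ell\in\Pi$ *cheap for $z$ at scale $r$* if
$$\psi(\ell)\le\eta r^{\chi-1}\qquad\text{and}\qquad|\ell(t_z)-x_z|\le r^\xi .$$

**Lemma 3.** *There is $\eta\in(0,1/8]$ such that almost surely the following holds for every bounded set $Z$ and all large $n$. For every $z\in Z$, at most $\chi n/2$ lines are cheap for $z$ at some scale in $[2^{-n},1]$.*

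Together with Propositions 1 and 2, this identifies the limit.

**Proposition 4.** *Almost surely $\mathcal L$ is finite and continuous, and $H_R\to\mathcal L$ in probability, uniformly on compact subsets of $\mathbb D$. Moreover, almost surely, for every $N\ge1$ there is $\Lambda<\infty$ such that all $p,q\in[-N,N]^d$ with $r=t_q-t_p>0$ satisfy*
$$\mathcal L(p,q)\le Q(p,q)+\Lambda r^\chi\log(4N/r). \tag{3.2}$$

### 3.4 Uniqueness of minimizers

Since $k\xi>1$, we can fix $\delta_0\in(0,(1-\xi)/2)$ with $1+(k-1)\delta_0<k\xi$. Consider a line $\ell_0\in\Pi$, a height $t_0$ and a nonzero vector $\Delta\in\mathbb R^k$. Say that a line $\ell\ne\ell_0$ of $\Pi$, of slope $v$, *serves level $n$* if
$$\psi(\ell)\le n^22^{n(1-\chi)},\qquad|\ell(t_0)-\ell_0(t_0)|\le n2^{-n\xi},\qquad\operatorname{dist}(v,\mathbb R\Delta)\le2^{n(1-\xi-\delta_0)}. \tag{3.3}$$

**Lemma 4.** *Almost surely there is no triple $(\ell_0,t_0,\Delta)$ for which all large levels are served.*

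**Proposition 5.** *For fixed $(p,q)\in\mathbb D$, almost surely the action has at most one minimizer from $p$ to $q$.*

## 4 Proofs

We prove the lemmas first, then the propositions, and finally the three theorems.

*Proof of **Lemma 1**.* Proposition 1 of [HLP], with $a=3/4$ and $\delta=1/4$, states that for some $c_1$ and all $|x|\ge1$,
$$\mathbb P\big[\rho(0,x)>|x|+c_1|x|^{3/4}\ \big|\ 0,x\in\mathcal C\big]\le Ce^{-|x|^{1/4}}.$$
Let $\mathbb G=d^{-1/2}\mathbb Z^d$, so that every point is within $1/2$ of $\mathbb G$. A ball of radius $s/2$ is missed by all lines with probability $e^{-cs^k}$. By a union bound, the following two properties hold with the stated probability.

- Every ball of radius $s/2$ centered in $\mathbb G\cap B_{20R}$ meets a line.
- We have $\rho(z,z')\le2|z-z'|$ for all $z,z'\in\mathbb G\cap\mathcal C\cap B_{20R}$ with $|z-z'|\ge s$.

The first gives $|p-\tilde p|\le s$. Choose $p',q'\in\mathbb G$ within $3/2$ of $\tilde p,\tilde q$, and in the same cylinders as these points. Choose $z\in\mathbb G$ in the cylinder of $p'$ with $5s\le|z-p'|\le6s$. Then $s\le|z-q'|\le10s$. Cylinders are convex, so the second property gives $\rho(\tilde p,\tilde q)\le30s$. ∎

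*Proof of **Lemma 2**.* Put $w=R^{\chi/2}$ and $h=w/\theta\le R^{1/2}$. For $z\in\mathbb Z^d$, let $Z(z)$ be the sum of $\theta/\sin\vartheta$ over the steep fast cylinders whose axes pass within $w$ of the segment $z+[0,h]e$.

The projection of this neighbourhood along a steep direction has area at most $Cw^{k-1}h\sin\vartheta$. Hence $\mathbb EZ(z)\le CF(R^{\xi-1})w^k\le C$. Each summand is at most one, so $\mathbb Ee^{Z(z)}\le e^{2\mathbb EZ(z)}\le C$. With the stated probability, therefore, $Z(z)\le\sqrt w$ for all $z\in\mathbb Z^d\cap B_{2NR}$. Assume this.

Let $\gamma:[0,L]\to B_{NR}$ be a path, and put $f=\frac12|\gamma'-e|^2$. Call $s$ *calm* if
$$\int_s^{s'}f\le\frac{\theta^2}{32}(s'-s)\qquad\text{for all }s'\in(s,L].$$
The calm set is closed. By the one-sided maximal inequality and (2.3), its complement has measure at most $32E/\theta^2$. For calm $s$ and $s'>s$, Cauchy–Schwarz gives
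$$|\gamma(s')-\gamma(s)-(s'-s)e|\le\theta(s'-s)/4. \tag{4.1}$$
Suppose that both points lie in one steep cylinder. Projecting orthogonally to its axis gives $(s'-s)\sin\vartheta\le2+\theta(s'-s)/4$. So the calm parameters in this cylinder form a set of diameter at most $3/\sin\vartheta$.

Cut $[0,L]$ into intervals of length at most $h$. In each one, apply (4.1) at the first calm parameter. Every steep fast cylinder visited at a calm parameter of the interval is then counted in one and the same sum $Z(z)$. These parameters thus have measure at most $3Z(z)/\theta\le3h/\sqrt w$. Summing over the intervals gives $3(L+h)R^{-\chi/4}$. ∎

*Proof of **Lemma 3**.* Round $z$ to $z'\in2^{-n}\mathbb Z^d$, and round the scale up to a power of two. A cheap line has $|v|\le r^{\xi-1}$. So it belongs to one of the $n+1$ sets
$$\{\psi(\ell)\le2\eta r^{\chi-1},\ |\ell(t_{z'})-x_{z'}|\le Cr^\xi\},\qquad r=1,\tfrac12,\dots,2^{-n}.$$
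Each has intensity $C(\eta r^{\chi-1})^{k/2+\alpha}r^{k\xi}=C\eta^{k/2+\alpha}$. The probability that their union contains more than $\chi n/2$ lines is at most $(C\eta^{k/2+\alpha})^{\chi n/2}$. For small $\eta$ this is at most $2^{-(d+1)n}$. There are $O(2^{dn})$ choices of $z'$, and Borel–Cantelli applies. ∎

*Proof of **Lemma 4**.* By Mecke's formula we may fix $\ell_0$. We may also take $|\Delta|=1$ and restrict $t_0$ to a bounded interval. Distinct lines are disjoint, so each line serves finitely many levels.

Suppose that all levels from $n_1$ on are served. Inductively choose $\ell_i$ serving $n_i$, and let $n_{i+1}-1$ be the last level that $\ell_i$ serves. The lines $\ell_i$ are distinct. The line $\ell_i$ satisfies the first and third conditions of (3.3) at level $n_i$, and the second at level $n_{i+1}-1$.

Fix $m$ and $n_1<\dots<n_{m+1}$. Round $t_0$ with precision $2^{-n_{m+1}}$ and $\Delta$ with precision $2^{-\delta_0n_{m+1}}/n_{m+1}$. This changes the conditions on $\ell_1,\dots,\ell_m$ only by constant factors. There are at most $Cn_{m+1}^k2^{\beta n_{m+1}}$ rounded pairs, where $\beta=1+(k-1)\delta_0$.

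For each pair, multiply the ranges of the delay, the slope and the position of $\ell_i$. Its admissible values have intensity at most
$$Cn_{i+1}^C\;2^{\alpha(1-\chi)n_i}\;2^{(k(1-\xi)-(k-1)\delta_0)n_i}\;2^{-k\xi n_{i+1}}=Cn_{i+1}^C\,2^{-(k-1)\delta_0n_i}\,2^{-k\xi(n_{i+1}-n_i)}.$$
By the multivariate Mecke formula, the probability that such lines $\ell_1,\dots,\ell_m$ exist is at most
$$C2^{\beta n_1}\sum_{n_2,\dots,n_{m+1}}\ \prod_{i=1}^mCn_{i+1}^C\,2^{-(k-1)\delta_0n_i}\,2^{-(k\xi-\beta)(n_{i+1}-n_i)} .$$
Since $k\xi>\beta$, the sum of the $i$-th factor over $n_{i+1}$ is at most $Cn_i^C2^{-(k-1)\delta_0n_i}$. This is at most $1/2$ when $n_1$ is large. Now let $m\to\infty$. ∎

*Proof of **Proposition 1**.* Fix $K$ with $K^\chi\ge16$, and put
$$r_j=2NRK^{-j},\qquad b_j=\lambda(j+1)r_j^\chi,\qquad w_j=\sqrt{b_jr_j}.$$
Let $n$ be the first index with $r_n\le R^{\chi/2}$. Then $n\le C\log R$ and $2^n\le CR^{\chi/4}$. If $\epsilon_1$ is small, then $b_j/r_j\le R^{-c}$ for all $j\le n$.

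*The good event.* Let $C_1$ be a large constant. A *reference segment of order $j$* has height $2r_j$, slope of norm at most $2$, and endpoints in
$$(r_j\mathbb Z\times w_j\mathbb Z^k)\cap\big([-5NR,5NR]\times[-C_1w_0,C_1w_0]^k\big).$$
There are at most $CK^{(2k+1)j}$ of them, uniformly in $\lambda$.

Call such a segment *bridged* if some line of delay at most $b_j/r_j$ passes within $w_j$ of both endpoints, at their heights. By (2.1) and (1.1), the expected number of such lines is at least
$$c\,(w_j^2/r_j)^k(b_j/r_j)^\alpha=c\,(\lambda(j+1))^{k+\alpha}.$$
So all reference segments of orders $j<n$ are bridged, except with probability $C\exp(-c\lambda^{k+\alpha})$. We also require the event of Lemma 1 in $B_{CR}$ with $s=2R^{\chi/2}$. For small $\epsilon_1$, this does not change the form of the bound.

*The recursion.* Say that $(p,q)$ has *order $j$* if $r_{j+1}<r:=t_q-t_p\le r_j$. Let $j<n$, and suppose that the slope of the pair has norm at most $1$ and that $|x_p|,|x_q|\le Cw_0$. Extend $[p,q]$ to the heights $r_j\lfloor t_p/r_j\rfloor$ and $r_j\lfloor t_p/r_j\rfloor+2r_j$, and round the endpoints. This gives a reference segment. Its bridge is within $Cw_j$ of $[p,q]$ at every height in $[t_p,t_q]$.

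Let $p',q'$ be the points of the bridge at heights $t_p+r/K$ and $t_q-r/K$. The slopes of $[p,p']$, $[p',q']$ and $[q',q]$ differ from that of $[p,q]$ by at most $C\sqrt{b_j/r_j}$, and their weighted mean equals it. The Hessian of $v\mapsto\sqrt{1+|v|^2}$ is bounded, so the three lengths sum to at most $|p-q|+Cb_j$. The delay along $[p',q']$ adds at most $Cb_j$. Therefore
$$D(p,q)\le Cb_j+D(p,p')+D(q',q),$$
and both new pairs have order $j+1$.

We can iterate up to order $n$. Indeed, slopes change in total by $C\sum_{j<n}\sqrt{b_j/r_j}=o(1)$, and positions by $C\sum_jw_j\le Cw_0$, with a constant that does not depend on $C_1$.

Pairs of order at least $n$ have excess at most $CR^{\chi/2}$ by Lemma 1. Starting from order $j$, we obtain
$$D(p,q)\le C\sum_{i\ge0}2^ib_{j+i}+C2^nR^{\chi/2}\le Cb_j+CR^{3\chi/4}.$$
Finally, $b_j\le C\lambda r^\chi\log(4NR/r)$. ∎

*Proof of **Corollary 1**.* Pairs at distance at most $R^{\chi/2}$ are handled by Lemma 1. For the others, apply Proposition 1 with $N=3$ in $O(R^C)$ coordinate systems, with origins in $\mathbb Z^d$ and first axes in a $1/R$-net of directions. This proves (a).

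Lemma 1 gives $\mathbb P(D_R^*>Cs)\le Cs^{2d}e^{-cs^{1/4}}$ for $s\ge2R$, and hence the first bound in (b). For the second, take $(p,q)=(0,Re_1)$. Integrate the tail bound of Proposition 1 up to $\lambda=R^{\epsilon_1}$, and use Cauchy–Schwarz and the first bound for the remainder. ∎

*Proof of **Proposition 2**.* By Borel–Cantelli, almost surely the following hold for all integers $N,M\ge1$ and all large $R$ in the sequence: Lemma 1 in $B_{NR}$ with $s=R^{\chi/2}$, and Lemma 2 with $e=e_1$ and $\theta=MR^{\xi-1}$.

Let $\gamma:[0,L]\to\mathbb R^d$ parametrize $\Gamma_R$, and let $E$ be its loss in direction $e_1$. Then
$$R^\chi H_R(p_R,q_R)=E+\int_0^L(\sigma-1),$$
so $E=O(R^\chi)$. Extend $\gamma$ by constants outside $[0,L]$, and write
$$S_R^{-1}\gamma\big(R(t-t_{p_R})\big)=\big(t_R(t),g_R(t)\big).$$
By (2.3), $t_R(t)\to t$ uniformly on $[t_p,t_q]$, and $\frac12\int|\dot g_R|^2\le R^{-\chi}E$. Along a subsequence, $g_R$ converges uniformly and weakly in $H^1$ to a path $g$ from $p$ to $q$. This gives the Hausdorff convergence.

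Let $U_R(t)$ be the value of $R^{1-\chi}(\sigma-1)$ at the corresponding point of $\gamma$, and $0$ outside the original parameter range. Then
$$H_R(p_R,q_R)\ge\int_{t_p}^{t_q}\Big(\tfrac12|\dot g_R|^2+U_R\Big)dt. \tag{4.2}$$

Fix $\Lambda$ and $M$. Let $W_R\subset[t_p,t_q]$ be the set of $t$ that lie outside the original range, or correspond to an end piece or to a steep fast cylinder. By Lemmas 1 and 2, $|W_R|\le32H/M^2+o(1)$. We claim that for every $t$,
$$\liminf\big(U_R(t)+\Lambda\mathbf 1_{W_R}(t)\big)\ge\min\{\Lambda,V(t,g(t))\}. \tag{4.3}$$

Suppose that the left side is less than $\Lambda$, and pass to a subsequence attaining it. The fastest cylinder at the corresponding point is then fast, so it is not steep. It comes from a point $(a,v,y)\in\Xi$ with $|v|\le2M$, $y\le C\Lambda^\alpha$ and $a$ bounded. There are finitely many such points, so we may assume that it is always the same one. The rescaled cylinder shrinks to its axis, which gives $g(t)=a+tv$. By (3.1), $U_R(t)\to V(t,g(t))$. This proves (4.3).

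Weak lower semicontinuity, Fatou's lemma and (4.2) now give
$$H\ge\int\Big(\tfrac12|\dot g|^2+\min\{\Lambda,V(t,g(t))\}\Big)dt-\frac{32H\Lambda}{M^2}.$$
Let $M\to\infty$ and then $\Lambda\to\infty$. ∎

*Proof of **Proposition 3**.* Work on the event of Lemma 3. Let $g$ be a path of finite action from $p$ to $q$. We build a binary tree of closed intervals, with root $[t_p,t_q]$.

Given a node $I$, let $\ell_I$ have the least rate among the lines used by $g|_I$. Let $J_I\subset I$ be the interval between the first and last visits of $g|_I$ to $\ell_I$. The children of $I$ are the closures of the components of $I\setminus J_I$. By (2.4),
$$\psi(\ell_I)|J_I|\le\mathcal A(g|_{J_I}). \tag{4.4}$$
The line $\ell_I$ is not used in a child of $I$. So the lines $\ell_I$ along any branch are distinct, and their rates are nondecreasing.

Only finitely many lines of rate at most $\Lambda$ are used by $g$. Nodes of large depth therefore use only lines of rate greater than $\Lambda$. By (2.4), the total action and the total length of the nodes of depth $j$ tend to zero as $j\to\infty$. Given $\epsilon>0$, choose $j_0$ so that at depth $j_0$ the total action is at most $\epsilon$ and the total length is at most $1$.

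Call a node $I$ of depth at least $j_0$ *expensive* if $\mathcal A(g|_I)>\eta|I|^\chi$. Fix a large $j$, and stop each branch at its first expensive node or at depth $j$. The stopped nodes have disjoint interiors, so the expensive ones satisfy
$$\sum|I|^\chi\le\epsilon/\eta .$$

Now suppose that a node $I'$ of depth at least $j_0$ is not expensive. Then $\psi(\ell_{I'})\le\eta|I'|^{\chi-1}$. Since $\ell_{I'}$ meets $g$ in $I'$, (2.4) gives
$$|\ell_{I'}(t)-g(t)|\le2\sqrt{2\eta}\,|I'|^\xi\le|I'|^\xi\qquad\text{for }t\in I'.$$
Thus $\ell_{I'}$ is cheap at scale $|I'|$ for every point of the graph of $g|_{I'}$.

A node $I$ stopped at depth $j$ has $j-j_0$ such ancestors. So $j-j_0$ distinct lines are cheap for one point, at scales in $[|I|,1]$. Apply Lemma 3 with the largest $n$ such that $\chi n/2<j-j_0$. For large $j$, it gives $|I|<2^{-n}\le2^{1-2(j-j_0)/\chi}$. There are at most $2^j$ such nodes, so their contribution to $\sum|I|^\chi$ is at most $2^{1+2j_0-j}$.

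Follow $\ell_I$ on $J_I$ for every node that was subdivided, and regard the stopped nodes as gaps. Across a gap $I$, the term $Q$ is at most $\mathcal A(g|_I)$. Together with (4.4), this bounds the $M$-cost by
$$\mathcal A(g)+M\big(\epsilon/\eta+2^{1+2j_0-j}\big).$$
Shrink the finitely many intervals $J_I$ slightly, so that their endpoints are rational and all gaps have positive height. By convexity of $Q$, this increases the cost by an arbitrarily small amount. Let $j\to\infty$, then $\epsilon\to0$, and optimize over $g$. ∎

*Proof of **Proposition 4**.* *Step 1: a fixed pair.* Fix $(p,q)\in\mathbb D$. By (2.2) and Corollary 1(b), $H_R(p,q)$ is bounded in $L^1$. Proposition 2 and Fatou's lemma show that $\mathbb E\mathcal L(p,q)<\infty$, and that $(\mathcal L(p,q)-H_R(p,q))_+\to0$ in probability.

For the upper bound, colour the points of $\Xi$ independently, blue with probability $\epsilon$ and red otherwise. Let $\mathcal L'\ge\mathcal L$ be built from the red points. Let $C_\epsilon$ be the constant in the second bound of Corollary 1(b), for $m=1$ and intensity $\epsilon u$.

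Given $\delta>0$, put $M=2C_\epsilon/\delta$. Chains form a countable family. By Proposition 3, we can therefore choose a red chain of $M$-cost at most $\mathcal L'(p,q)+\delta$, as a measurable function of the red points. For large $R$ its lines belong to the cylinder model. By (3.1), following the $i$-th one takes time
$$R(t_i-s_i)+R^\chi\big(\psi(\ell_i)(t_i-s_i)+o(1)\big).$$

The blue cylinders are independent of the chain. For large $R$, Corollary 1(b) and Markov's inequality show that, with conditional probability at least $1-\delta$,
$$\sum_jD^{\rm blue}(S_Rp_j,S_Rq_j)\le MR^\chi\sum_jr_j^\chi .$$
Apply Lemma 1 with $s=R^{\chi/2}$ to both the blue and the full process. With probability tending to one, it gives $D\le D^{\rm blue}+CR^{\chi/2}$ for each gap. Using (2.2) on the gaps, we conclude that
$$\limsup_{R\to\infty}\mathbb P\big(H_R(p,q)>\mathcal L'(p,q)+2\delta\big)\le\delta .$$
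By (2.5), $\mathbb E[\mathcal L'(p,q)-\mathcal L(p,q)]\to0$ as $\epsilon\to0$. Hence $H_R(p,q)\to\mathcal L(p,q)$ in probability.

*Step 2: uniformity.* Take any sequence $R\to\infty$. Pass to a subsequence along which Proposition 2 applies and $H_R\to\mathcal L$ almost surely at all rational pairs. Fix $N$, and let $\mathcal G_R(\lambda)$ be the event of Proposition 1.

Consider an outcome for which $\mathcal G_R(\lambda)$ occurs infinitely often, and restrict to those $R$. By (2.2), if $(p_R,q_R)\to(p,q)\in\mathbb D$ with all points in $[-N,N]^d$, then
$$\limsup H_R(p_R,q_R)\le Q(p,q)+C\lambda r^\chi\log(4N/r),\qquad r=t_q-t_p. \tag{4.5}$$
With Proposition 2, this gives (3.2). We claim that, when $p,q\in(-N,N)^d$,
$$H_R(p_R,q_R)\to\mathcal L(p,q). \tag{4.6}$$

Only the upper bound needs proof. Let $g$ be a path of finite action from $p$ to $q$. For small $h>0$, let $z,z'$ be its points at heights $t_p+h$ and $t_q-h$. By (3.2), there is a rational point $p'$ slightly below $z$ in height such that
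$$\mathcal L(p',z)\le h,\qquad Q(p,p')\le Q(p,z)+h.$$
Choose $q'$ slightly above $z'$ in the same way. Apply the triangle inequality through $p'$ and $q'$, with (4.5) on the two outer pieces. This gives
$$\limsup H_R(p_R,q_R)\le Q(p,z)+\mathcal A(g|_{[t_z,t_{z'}]})+Q(z',q)+o_h(1)\le\mathcal A(g)+o_h(1),$$
which proves (4.6).

Since (4.6) holds for all convergent sequences of pairs, $\mathcal L$ is continuous on $\mathbb D\cap(-N,N)^{2d}$. For the same reason, the convergence along the chosen $R$ is uniform on compact subsets of this set. The event $\mathcal G_R(\lambda)$ occurs infinitely often with probability at least $1-C\exp(-c\lambda^{k+\alpha})$. So continuity and (3.2) hold almost surely.

Finally, suppose that $\mathbb P(\sup_{\mathcal K}|H_R-\mathcal L|>\delta)\ge\delta$ along the original sequence, for some compact $\mathcal K$. Take $N$ large, and take $\lambda$ with $\mathbb P(\mathcal G_R(\lambda)^c)\le\delta/2$. With probability at least $\delta/2$, the events $\{\sup_{\mathcal K}|H_R-\mathcal L|>\delta\}$ and $\mathcal G_R(\lambda)$ occur together infinitely often. Restricting to those $R$ contradicts the uniform convergence just proved. ∎

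*Proof of **Proposition 5**.* Add a line $\ell=(a,v,\tau)$ to $\Pi$. As a function of $\tau$, the value $\mathcal L(p,q)$ is an infimum of affine functions with slopes $m_\ell(g)$. It is concave, so it is differentiable outside a countable set. At a point of differentiability, all minimizers have the same $m_\ell$. By Mecke's formula, almost surely all minimizers from $p$ to $q$ have the same value of $m_\ell$ for every $\ell\in\Pi$.

Suppose that $g\ne g'$ are minimizers, and let $(s_1,s_2)$ be a component of $\{g\ne g'\}$. Replacing $g$ by $g'$ on this interval gives another minimizer. So $g$ and $g'$ use the same lines in $(s_1,s_2)$.

Let $\ell_0$ be one of these lines with the least rate. Following $\ell_0$ between the first and last visits of $g$ in $[s_1,s_2]$ does not increase the action, so it cannot change $m_{\ell_0}$. Hence these visits form an interval $J$. Likewise those of $g'$ form an interval $J'$. The interiors of $J$ and $J'$ are nonempty and disjoint, and we may assume that $J$ comes first. Put
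$$t_0=\max J\in(s_1,s_2),\qquad\Delta=g'(t_0)-g(t_0)\ne0 .$$
We show that all large levels are served for $(\ell_0,t_0,\Delta)$, which contradicts Lemma 4. Constants below may be random.

Let $A_n$ be the action of $g$ on $[t_0,t_0+2^{-n}]$, and let $v_n$ be the slope of its chord there. By convexity and (3.2),
$$2^{-n-1}\big(|v_n|^2+|v_{n+1}-v_n|^2\big)\le A_n\le2^{-n-1}|v_n|^2+Cn2^{-n\chi}.$$
Summing the resulting bounds on $|v_{n+1}-v_n|$ gives $|v_n|^2\le Cn2^{n(1-\chi)}$. Hence $A_n\le Cn2^{-n\chi}$. So in this interval $g$ uses a line $\ell\ne\ell_0$ of rate at most $Cn2^{n(1-\chi)}$. By (2.4), it satisfies the first two conditions of (3.3) for large $n$.

This line, of slope $v$, also meets $g'$ at some height $t'\in(s_1,s_2)$. By (2.4),
$$(t'-t_0)v=g'(t')-\ell(t_0)=\Delta+O\big(|t'-t_0|^{1/2}+n2^{-n\xi}\big).$$
If $|v|$ and $n$ are large, this forces $c\le|t'-t_0||v|\le C$. In all cases, for large $n$,
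$$\operatorname{dist}(v,\mathbb R\Delta)\le C\big(1+|v|^{1/2}+|v|\,n2^{-n\xi}\big).$$
Since $|v|\le2n2^{n(1-\xi)}$ and $\delta_0<(1-\xi)/2$, the third condition of (3.3) follows. ∎

*Proof of **Theorem 2**.* Continuity and part 1 are in Proposition 4.

For part 2, take any sequence $R\to\infty$, and pass to a subsequence along which $H_R(p,q)\to\mathcal L(p,q)$ almost surely. By Proposition 2, the rescaled geodesics have subsequential limits, and each limit is a minimizer. By Proposition 5, there is only one.

Convergence in $L^m$ follows from part 1 and Corollary 1(b). We have $X>0$, because a minimizer exists and all rates are positive.

For the tail, let $f(\kappa)=-\log\mathbb P(X>1)$ when $\Pi$ has parameter $\kappa$. By (2.5),
$$f(\kappa)=-\log\mathbb P\big(X_1>\kappa^{1/(k+\alpha)}\big),$$
which increases to infinity. Superposing independent processes shows that $f$ is superadditive. By Fekete's lemma, $f(\kappa)/\kappa$ has a positive limit.

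A path from $(0,0)$ to $(1,0)$ of action at most $1$ stays in $\{|x|\le2\}$ and uses a line of rate at most $1$. With probability $e^{-C\kappa}$, no such line meets $[0,1]\times\{|x|\le2\}$. So $f(\kappa)\le C\kappa$, and the limit is finite. ∎

*Proof of **Theorem 1**.* By monotonicity it suffices to take $R$ along powers of two. The upper bound follows from Borel–Cantelli and Corollary 1(a), with $\lambda^{k+\alpha}$ a large multiple of $\log R$.

For the lower bound, put $\lambda=(\epsilon\log R)^{1/(k+\alpha)}$ and $\theta=12\sqrt\lambda R^{\xi-1}$. For a unit vector $e$, let $W(e)$ be the set of lines that

- have delay at most $4\lambda R^{\chi-1}$,
- are not steep for $(e,\theta)$, and
- pass within $3\sqrt\lambda R^\xi$ of the segment $[0,2R]e$.

Its intensity is at most
$$C(\lambda R^{\chi-1})^\alpha\,\theta^k\,(\sqrt\lambda R^\xi)^k\le C\epsilon\log R.$$
Choose $\lfloor R^{(1-\xi)/2}\rfloor$ equally spaced directions on a quarter circle. The corresponding sets $W(e)$ are disjoint. For small $\epsilon$, each contains no line with probability at least $R^{-(1-\xi)/4}$. Almost surely, for all large $R$, one of them contains no line. We may also assume Lemma 2 for all these directions, and Lemma 1 with $s=R^{\chi/2}$.

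Let $W(e)$ contain no line, and suppose that $D(0,Re)\le\lambda R^\chi$. The geodesic has length in $[R,2R]$ and loss at most $\lambda R^\chi$. By (2.3), it stays within $2\sqrt\lambda R^\xi$ of $[0,2R]e$. Its length is at most $R/4$ where $\sigma-1>4\lambda R^{\chi-1}$, at most $2R/9+o(R)$ in steep fast cylinders, and $o(R)$ on the end pieces. It must therefore enter a cylinder from $W(e)$, a contradiction.

So $D(0,Re)>\lambda R^\chi$. The point $x\in\mathcal C\cap B_{2R}$ nearest to $Re$ then satisfies $T(0,x)-|x|\ge\lambda R^\chi-2R^{\chi/2}$. ∎

*Proof of **Theorem 3**.* Suppose that bigeodesics exist with positive probability. Call a line $\ell$ *essential* for a unit lattice cube $\square$ if some bigeodesic has length at least $\epsilon$ in
$$\square\cap\mathrm{Cyl}(\ell)\cap\{\sigma\ge1+\epsilon\}.$$
All delays are positive. So for some $\epsilon>0$, a given cube has an essential line with positive probability.

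Let $N_R$ be the number of lines that are essential for some cube in $B_R$. A cylinder meets $O(R)$ of these cubes. By stationarity, for any events $\mathcal G_R$ with probability tending to one,
$$\mathbb E[N_R;\mathcal G_R]\ge cR^k\qquad\text{for large }R. \tag{4.7}$$

Fix a small $\delta>0$. Let $\mathcal G_R$ be the event that $D_{6R}^*\le R^{\chi+\delta}$ and that Lemma 2 holds, with $N=11$ and $\theta=R^{\xi-1+\delta}$, for all $e$ in a $1/R$-net of directions. The probability of its complement decays faster than any power of $R$.

*Highways.* A *highway* is a line that meets $B_{2R}$ and has delay at most $R^{\chi-1+2\delta}$. Two highways, possibly equal, are *neighbours* if inside $B_{5R}$ each stays within $R^{\xi+2\delta}$ of the other. The expected number of highways is at most $CR^{k(1-\chi)+2\alpha\delta}$. The neighbours of a given highway have intensity at most $CR^{(4k+2\alpha)\delta}$.

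For $r\in[3R,4R]$ and each highway $\ell$, fix a net of $\mathrm{Cyl}(\ell)\cap\partial B_r$ with mesh $\epsilon^2/(16(1+\tau_*))$, depending only on $r$ and the position of $\ell$. The axis crosses the sphere transversally, so a bounded number of points suffices. Let $\mathcal P_r$ be the set of pairs of net points on neighbouring highways. By Mecke's formula,
$$\mathbb E|\mathcal P_r|\le CR^{k(1-\chi)+4(k+\alpha)\delta}. \tag{4.8}$$
Say that $\ell$ is *captured at $r$* if, for some $(p,q)\in\mathcal P_r$, a path from $p$ to $q$ with travel time at most $T(p,q)+\epsilon^2/4$ has length at least $\epsilon$ in $\mathrm{Cyl}(\ell)\cap\{\sigma\ge1+\epsilon\}$.

*Essential lines are captured.* Work on $\mathcal G_R$. Let $\gamma$ be a bigeodesic showing that $\ell$ is essential for $\square\subset B_R$, with $\gamma(0)\in\square$. It leaves every bounded set in both directions, since $T$ is locally bounded. Consider its portion between the first hits of $\partial B_{5R}$ backward and forward from $\gamma(0)$.

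This portion has excess at most $R^{\chi+\delta}$, and loss at most $R^{\chi+\delta}+1$ in some direction $e$ of the net. By (2.3), it stays within $CR^{\xi+\delta/2}$ of a line parallel to $e$. Its length where $\sigma-1>R^{\chi-1+2\delta}$ is at most $R^{1-\delta}$. By Lemma 2, its length in steep fast cylinders is $o(R)$. Apart from a length $o(R)$, it therefore lies in cylinders of highways that are pairwise neighbours.

The function $|\gamma|$ is $1$-Lipschitz. So for at least half of the radii $r\in[3R,4R]$, every point of the portion on $\partial B_r$ lies in one of these cylinders. Choose one such point on each side of $\gamma(0)$. All visits to $\square$ occur between them, because $T<R$ on $\square\times\square$. Joining the two points to the nets shows that $\ell$ is captured at $r$. Consequently,
$$\mathbb E[N_R;\mathcal G_R]\le2\sup_{r\in[3R,4R]}\mathbb E\,\#\{\ell\text{ captured at }r\}. \tag{4.9}$$

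*Few lines are captured.* Choose $\epsilon'>0$ with $\mathbb P(\epsilon'\le\tau\le\epsilon/2)>0$. A captured line has delay at least $\epsilon$. Replace this delay by a value in $[\epsilon',\epsilon/2]$. For large $R$, the line is a highway neither before nor after the change, so $\mathcal P_r$ is unchanged.

The travel time of the capturing path drops by at least $\epsilon^2/2$. So $T(p,q)$ drops by at least $\epsilon^2/4$. Every new geodesic from $p$ to $q$ must then have length at least $\epsilon^2/(4\tau_*)$ in the set where $\mathrm{Cyl}(\ell)$ is the unique fastest cylinder.

Call a line *heavy* for $(p,q)$ if it has this last property and its delay is at least $\epsilon'$. Heavy lines make disjoint contributions to the excess of a geodesic, each at least $\epsilon'\epsilon^2/(4\tau_*)$. So there are at most $CD(p,q)$ of them. Applying Mecke's formula before and after the change of delay, we obtain
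$$\mathbb E\,\#\{\ell\text{ captured at }r\}\le C\,\mathbb E\sum_{(p,q)\in\mathcal P_r}D(p,q)\le CR^{\chi+\delta}\,\mathbb E|\mathcal P_r|+o(1).$$
The last step uses Hölder's inequality on $\mathcal G_R^c$, together with Corollary 1(b) and the polynomial moment bounds for the Poisson number of highways.

By (4.8) and (4.9),
$$\mathbb E[N_R;\mathcal G_R]\le CR^{\,k-(k-1)\chi+(4k+4\alpha+1)\delta}.$$
Since $k\ge2$, this contradicts (4.7) when $\delta$ is small. ∎

## References

[AB] S. Armstrong and A. Bou-Rabee. Fluctuation bounds for rotationally invariant first-passage percolation. arXiv:2610.42124.

[ADH] A. Auffinger, M. Damron and J. Hanson. *50 Years of First-Passage Percolation*. American Mathematical Society, 2017.

[BBS] M. Balázs, O. Busani and T. Seppäläinen. Non-existence of bi-infinite geodesics in the exponential corner growth model. *Forum Math. Sigma* 8 (2020).

[BHS] R. Basu, C. Hoffman and A. Sly. Nonexistence of bigeodesics in planar exponential last passage percolation. *Comm. Math. Phys.* 389 (2022).

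[BK] J. van den Berg and H. Kesten. Inequalities for the time constant in first-passage percolation. *Ann. Appl. Probab.* 3 (1993).

[BSS] R. Basu, V. Sidoravicius and A. Sly. Rotationally invariant first passage percolation: breaking the $n/\log n$ variance barrier. arXiv:2604.01214.

[DOV] D. Dauvergne, J. Ortmann and B. Virág. The directed landscape. *Acta Math.* 229 (2022).

[HLP] M. Hilário, X. Li and P. Panov. Shape theorem and surface fluctuation for Poisson cylinders. *Electron. Commun. Probab.* 24 (2019). arXiv:1806.02469.

[HM] B. Hambly and J. B. Martin. Heavy tails in last-passage percolation. *Probab. Theory Related Fields* 137 (2007).

[Ka] J. Kahn. Improper Poisson line process as SIRSN in any dimension. *Ann. Probab.* 44 (2016).

[Ke] W. S. Kendall. From random lines to metric spaces. *Ann. Probab.* 45 (2017).

[LNG] J. Lidmar, D. R. Nelson and D. A. Gorokhov. Vortex wandering in a forest of splayed columnar defects. arXiv:cond-mat/0105255.

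[LP] G. Last and M. Penrose. *Lectures on the Poisson Process*. Cambridge University Press, 2018.

[M1] M. Marivain. Brochette first-passage percolation. arXiv:2501.11398.

[M2] M. Marivain. Geodesics and wandering exponents in Brochette first-passage percolation. arXiv:2605.23718.

[O] OpenAI. No bigeodesics in planar first-passage percolation. Preprint, github.com/openai/math, 2026.

[TW] J. Tykesson and D. Windisch. Percolation in the vacant set of Poisson cylinders. *Probab. Theory Related Fields* 154 (2012).
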